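\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\U}{\mathbf U_q}
\newcommand{\Um}{\mathbf U_q^-}
\newcommand{\uU}{\underline{\mathbf U}_q^-}
\newcommand{\BA}{\mathbf A}
\newcommand{\Ba}{\mathbf a}
\newcommand{\Bc}{\mathbf c}
\newcommand{\Be}{\mathbf e}
\newcommand{\Bh}{\mathbf h}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SJ}{\mathscr J}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\para}[1]{\par\medskip\textbf{#1}\addtocounter{thm}{1}\ }
\newcommand{\rem}[1]{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}\ }

\begin{document}

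\title[Extremal vectors and monomial bases]
{Extremal vectors, monomial bases, and the algorithm for canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji and Zhou showed that Antor's algorithm for the canonical basis extends to
quantum groups of non-symmetric finite type, and that the input of the algorithm
for a folded quantum group can be extracted from the input for the unfolded one.
We give a short proof of these results. The main step, the unitriangularity of
the monomial basis, is obtained by applying a monomial and a root vector to the
same extremal vector. The argument is uniform in the type and works for every
adapted reduced sequence. It needs no quiver representations, commutation
formulas, crystal bases or reduction modulo $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Um$ be the negative part of a quantum group of finite type, with generators
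$f_1,\dots,f_n$. A reduced sequence $\Bh$ for the longest element of the Weyl
group orders the positive roots as $\be_1,\dots,\be_N$, and determines a PBW basis
$\{L(\Bc)\mid \Bc\in\NN^N\}$. The problem considered here is to compute the matrix
$P$ which expresses the canonical basis in this PBW basis.

Antor \cite{A} observed that $P$ can be found by linear algebra from the Gram
matrix $\varLambda$ of a monomial basis, that is, of a basis which consists of
products of divided powers of the $f_i$ and is unitriangular with respect to the
PBW basis. For symmetric type and $\Bh$ adapted to a quiver, such a basis is due to
Lusztig \cite[7.8]{L1}. With a suitable numbering of the vertices it is
\[
 m(\Bc)=F(c_1\be_1)\cdots F(c_N\be_N),\qquad
 F\Bigl(\sum_i d_i\al_i\Bigr)=f_n^{(d_n)}\cdots f_1^{(d_1)}.
\]

Shoji and Zhou \cite{SZ} treat the algebra $\uU$ obtained by folding a symmetric
$\Um$ along an automorphism $\si$. Their main result has two parts. First, the
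same monomials form a monomial basis of $\uU$ with an explicit Gram matrix
$\ul\varLambda$, so that the algorithm computes the matrix $\ul P$ of $\uU$
\cite[Thms.~4.21, 5.20, 6.2]{SZ}. Second, $\Um$ has a modified monomial basis which
is permuted by $\si$, and $\ul\varLambda$ can be read off from the formula for the
Gram matrix of that basis \cite[Prop.~4.23, Thm.~6.7]{SZ}. We reprove the first
part in Theorem 4.3 and the second in Proposition 5.3 and Theorem 5.5.

The difficulty lies in the unitriangularity. Indeed, although the inner products
are computed in \cite{SZ} with KLR algebras, a direct computation due to the
referee is already given in \cite[Remark 5.21]{SZ}. The proof of unitriangularity
in \cite[\S\S2--4]{SZ} starts from Lusztig's expansion of $F(\ga)$ over the orbits
of quiver representations. It transfers the leading term to $\uU$ by a folding
isomorphism in characteristic $p$, and returns to characteristic zero by using the
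independence of the canonical basis from $\Bh$. The factors are then multiplied
with the commutation formulas of Levendorskii--Soibelman and Xi.

Other monomial bases are known. Chari and Xi \cite{CX} obtain one by a computation
in each type. Reineke \cite{R1}, Deng and Du \cite{DD}, and Fu \cite{F} use Hall
algebras of quivers or valued quivers, and the algorithm of de Graaf \cite{G} rests
on crystal bases and the path model. The recent affine version \cite{SZ2} uses the
geometric construction of the canonical basis.

Our proof uses none of these tools. Let $\Um$ act from the right on the simple
modules, and let $C=s_1\cdots s_n$ be the Coxeter element. For each $k$ there is an
extremal weight $\mu$ with $\mu-C\mu=c_k\be_k$. The monomial $F(c_k\be_k)$ carries
the extremal vector $v_\mu$ to $v_{C\mu}$, one simple reflection at a time. The
root vector $F_{\be_k}^{(c_k)}$ does the same in a single step, and the earlier root
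vectors kill $v_\mu$. Hence the leading coefficient of $F(c_k\be_k)$ is $1$
(Lemma 3.2). The remaining terms lie in an annihilator, which is a right ideal
(Proposition 2.3), and this allows us to multiply the factors (Theorem 3.4).
The one theorem covers $\Um$, $\uU$ and the modified basis. It holds for all
adapted sequences, whereas \cite{SZ} works with bipartite ones. Besides standard
facts on root systems, we quote only the PBW theorem and basic properties of the
inner product, simple modules and braid operators, all from \cite{L2}; they are
stated in 1.1, 1.2 and 2.1.

The two ingredients of this argument have antecedents. Dual root vectors are matrix
coefficients between extremal vectors, by Geiss, Leclerc and Schr\"oer
\cite[Prop.~7.4]{GLS}. The weights $C^m\varpi_i$, whose successive differences are
roots, and the associated minors were studied by Yang and Zelevinsky \cite{YZ};
see also \cite{RSW}. We use these ideas, but not the results themselves.
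Proposition 1.4 is Antor's, and Proposition 4.2 is the known formula for the inner
product; their short proofs are included for completeness. In Section 5 we note
that the terms selected in \cite[Thm.~6.7]{SZ} are exactly those fixed by $\si$.
This also proves a congruence which is stated as likely in \cite[Remarks 6.9]{SZ}.

\bigskip
\begin{center}{\sc Contents}\end{center}
\par 1. PBW bases and Antor's algorithm
\par 2. Extremal vectors
\par 3. Monomial bases
\par 4. Inner products of monomials
\par 5. Comparison under foldings
\par 6. Examples

\section{PBW bases and Antor's algorithm}

\para{1.1.}
Fix a Cartan datum $X=(I,(\ ,\ ))$ of finite type, not necessarily symmetric. We
write $\al_i$, $\al_i^\vee$, $\varpi_i$ for the simple roots, simple coroots and
fundamental weights, $W=\langle s_i\rangle$ for the Weyl group, and
$Q_+=\sum_i\NN\al_i$. Distinct $i,j\in I$ are \emph{joined} if $(\al_i,\al_j)\ne0$.
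Let $\U$ be the quantum group of $X$ over $\QQ(q)$, with Chevalley generators
$e_i,f_i$, and let $\Um$ be the subalgebra generated by the $f_i$. Put
\[
 q_i=q^{(\al_i,\al_i)/2},\qquad
 [d]_i^!=\prod_{a=1}^d\frac{q_i^a-q_i^{-a}}{q_i-q_i^{-1}},\qquad
 f_i^{(d)}=f_i^d/[d]_i^!,\qquad \BA=\ZZ[q,q^{-1}].
\]
A \emph{monomial} is a product of elements $f_i^{(d)}$. Monomials are fixed by the
bar involution $q\mapsto q^{-1}$, $f_i\mapsto f_i$. We grade $\Um$ by $Q_+$, giving
$f_i$ the weight $\al_i$.

Make $\Um\otimes\Um$ an algebra by
$(x\otimes y)(x'\otimes y')=q^{-(\wt y,\wt x')}xx'\otimes yy'$, and let
$r:\Um\to\Um\otimes\Um$ be the homomorphism with $r(f_i)=f_i\otimes1+1\otimes f_i$.
The inner product of $\Um$ \cite[1.2]{L2} is the symmetric bilinear form with
\begin{equation*}\tag{1.1.1}
 (1,1)=1,\qquad (f_i,f_j)=\frac{\delta_{ij}}{1-q_i^2},\qquad
 (x,yz)=(r(x),y\otimes z).
\end{equation*}
Distinct weight spaces are orthogonal.

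\para{1.2.}
Let $T_i$ be the automorphism $T''_{i,1}$ of $\U$ \cite[37.1]{L2}. The $T_i$ satisfy
the braid relations, so that $T_w$ is defined for $w\in W$, and $T_i(f_j)=f_j$ if
$(\al_i,\al_j)=0$. Let $\Bh=(i_1,\dots,i_N)$ be a reduced sequence for the longest
element $w_0$. For $\Bc=(c_1,\dots,c_N)\in\NN^N$ put
\begin{gather*}
 \be_k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k}),\qquad
 F_{\be_k}^{(d)}=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k}^{(d)}),\qquad
 F_{\be_k}=F_{\be_k}^{(1)},\\
 L(\Bc)=F_{\be_1}^{(c_1)}\cdots F_{\be_N}^{(c_N)},\qquad
 \wt\Bc=\sum_k c_k\be_k .
\end{gather*}
We use the PBW theorem in the following form \cite[40.1--40.2, 41.1, 38.2.3]{L2}.
\begin{itemize}
\item[(a)] $T_{i_k}\cdots T_{i_{u-1}}(f_{i_u})\in\Um$ for $1\le k\le u\le N$.
\item[(b)] $L(\Bc)$ has weight $\wt\Bc$. The $L(\Bc)$ form a basis of $\Um$, and
every monomial is an $\BA$-linear combination of them.
\item[(c)] This basis is orthogonal, and
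$(L(\Bc),L(\Bc))=\prod_k(f_{i_k}^{(c_k)},f_{i_k}^{(c_k)})$, where
$(f_i^{(d)},f_i^{(d)})=\prod_{a=1}^d(1-q_i^{2a})^{-1}$.
\end{itemize}

\para{1.3.}
Order $\NN^N$ lexicographically: $\Be>\Bc$ if the first non-zero coordinate of
$\Be-\Bc$ is positive. The canonical basis (see \cite{L1}, \cite{S}) is
characterized as the family of bar-invariant homogeneous elements
\begin{equation*}\tag{1.3.1}
 b(\Bc)=L(\Bc)+\sum_{\Be>\Bc}P_{\Be,\Bc}L(\Be),\qquad P_{\Be,\Bc}\in q\ZZ[q].
\end{equation*}
A \emph{monomial basis} is a family of monomials $m(\Bc)$, $\Bc\in\NN^N$, with
\begin{equation*}\tag{1.3.2}
 m(\Bc)=L(\Bc)+\sum_{\Be>\Bc}H_{\Be,\Bc}L(\Be),\qquad H_{\Be,\Bc}\in\BA.
\end{equation*}
Restrict the indices to a fixed weight. Then $P$ and $H$ are finite lower
unitriangular matrices. Let $\varLambda$ be the Gram matrix of the $m(\Bc)$, and
$D$ the diagonal matrix with entries $D_\Bc=(L(\Bc),L(\Bc))\ne0$.

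\begin{prop}[{Antor \cite[\S2]{A}}]  % 1.4
Suppose that a monomial basis is given. Then $\varLambda={}^tHDH$ and $H=PQ$, where
$Q$ is lower unitriangular with bar-invariant entries in $\BA$. The matrices
$D,H,P,Q$ are obtained from $\varLambda$ by the recursions
\begin{align*}
 D_\Ba H_{\Ba,\Bc}&=\varLambda_{\Ba,\Bc}
     -\sum_{\Be>\Ba}H_{\Be,\Ba}D_\Be H_{\Be,\Bc}&&(\Ba\ge\Bc),\tag{1.4.1}\\
 P_{\Ba,\Bc}+Q_{\Ba,\Bc}&=H_{\Ba,\Bc}
     -\sum_{\Bc<\Be<\Ba}P_{\Ba,\Be}Q_{\Be,\Bc}&&(\Ba>\Bc).\tag{1.4.2}
\end{align*}
\end{prop}

\begin{proof}
The identity $\varLambda={}^tHDH$ follows from 1.2 (c), and (1.4.1) is this identity
written entrywise. By descending induction on $\Ba$, it gives first $D_\Ba$ (take
$\Bc=\Ba$) and then the row $\Ba$ of $H$.

Every element of $\BA$ is uniquely the sum of an element of $q\ZZ[q]$ and a
bar-invariant element. So (1.4.2) shows, by induction on the distance from the
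diagonal, that $H$ has exactly one factorization $PQ$ into lower unitriangular
matrices over $\BA$ such that $Q$ is bar-invariant and $P$ has off-diagonal entries
in $q\ZZ[q]$. A family of the form (1.3.1) has the matrix $H^{-1}P$ in the monomial
basis, so it is bar-invariant if and only if $P^{-1}H$ is. Hence the factor $P$ is
the matrix of the canonical basis.
\end{proof}

\section{Extremal vectors}

\para{2.1.}
For a dominant weight $\la$, let $V(\la)$ be the simple $\U$-module with highest
weight vector $v_\la$. Its set of weights is $W$-stable and contained in $\la-Q_+$.
The annihilator of $v_\la$ in $\Um$ is
$\sum_i\Um f_i^{\langle\la,\al_i^\vee\rangle+1}$ \cite[3.5, 6.3]{L2}, so no non-zero
element of $\Um$ kills every $v_\la$.

Let $*$ be the anti-involution of $\U$ which fixes all $e_i$ and $f_i$. We regard
$V(\la)$ as a right module by $v\cdot x=x^*v$. Let $S_i$ be Lusztig's operator
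$T'_{i,-1}$ on $V(\la)$. The $S_i$ are invertible and satisfy the braid relations
\cite[39.4.3]{L2}, so $S_w$ is defined for $w\in W$. We have
$S_i(xv)=T'_{i,-1}(x)S_i(v)$ and $T'_{i,-1}(x^*)=T_i(x)^*$
\cite[37.1.2, 37.2.4]{L2}, and therefore
\begin{equation*}\tag{2.1.1}
 S_w(v\cdot x)=S_w(v)\cdot T_w(x)\qquad(v\in V(\la),\ x\in\U).
\end{equation*}
If $v$ has weight $\mu$ and $e_iv=0$, then $S_iv=f_i^{(a)}v$ with
$a=\langle\mu,\al_i^\vee\rangle$ \cite[5.2.2]{L2}. In particular $S_iv_\la=v_\la$
when $s_i\la=\la$. Thus the \emph{extremal vector} $v_{w\la}=S_wv_\la\ne0$ depends
only on its weight $w\la$. For $\mu=w\la$ we have
\begin{equation*}\tag{2.1.2}
 v_\mu\cdot f_i^{(a)}=v_{s_i\mu}\qquad\text{if }a=\langle\mu,\al_i^\vee\rangle\ge0.
\end{equation*}
This is trivial for $a=0$. For $a>0$ the root $w^{-1}\al_i$ is positive, so
$e_iv_\mu=0$ and $S_{s_iw}=S_iS_w$, which gives (2.1.2).

\para{2.2.}
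Call an interval $B=[k,l]\subset[1,N]$ a \emph{block} if the simple roots
$\al_{i_k},\dots,\al_{i_l}$ are pairwise orthogonal. Every one-point interval is a
block; larger blocks are needed only in Section 5. For $\Bc\in\NN^N$, we denote by
$\Bc_B$, $\Bc_{<k}$, $\Bc_{\ge k}$, $\Bc_{>l}$ the elements of $\NN^N$ obtained by
setting to zero the coordinates outside the indicated range.

Fix a block $B=[k,l]$, and put $w=s_{i_1}\cdots s_{i_{k-1}}$ and
$I_B=\{i_k,\dots,i_l\}$. For $u\in B$ we have $\be_u=w\al_{i_u}$ and
$F_{\be_u}=T_w(f_{i_u})$, so these root vectors commute with each other. The only
roots in the span of $\{\al_i\mid i\in I_B\}$ are the $\pm\al_i$, because the
support of a root is connected. Since $\be_1,\dots,\be_{k-1}$ are the positive
roots made negative by $w^{-1}$, we obtain the following.

\medskip\noindent
(2.2.1)\ \ For $u\notin B$, the root $w^{-1}\be_u$ involves some $\al_i$ with
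$i\notin I_B$. It is negative if $u<k$, and positive if $u>l$.

\medskip
Let $\SJ_k$ be the $\QQ(q)$-span of the $L(\Be)$ with $\Be_{<k}\ne0$.

\begin{prop}  % 2.3
In the notation of 2.2, the following hold.
\begin{itemize}
\item[(i)] $\SJ_k=\{x\in\Um\mid v_{w\la}\cdot x=0\text{ for all dominant }\la\}$.
In particular, $\SJ_k$ is a right ideal of $\Um$.
\item[(ii)] $L(\Bc_B)\SJ_k\subset\SJ_k$ for all $\Bc\in\NN^N$.
\end{itemize}
\end{prop}

\begin{proof}
Let $t<k$. The vector $v_{w\la}\cdot L(\Bc_B)F_{\be_t}$ has weight
\[
 w\Bigl(\la-\sum_{u\in B}c_u\al_{i_u}-w^{-1}\be_t\Bigr).
\]
By (2.2.1) the weight in parentheses is not in $\la-Q_+$, so the vector is zero.
Since $\SJ_k\subset\sum_{t<k}F_{\be_t}\Um$, we get
\begin{equation*}\tag{2.3.1}
 v_{w\la}\cdot L(\Bc_B)\SJ_k=0.
\end{equation*}
The case $\Bc=0$ is the inclusion $\subset$ in (i).

Conversely, let $x$ kill every $v_{w\la}$. After subtracting an element of $\SJ_k$,
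we may assume that $x$ is a combination of the $L(\Be)$ with $\Be_{<k}=0$. Then
$x=T_w(y)$ with $y\in\Um$, by 1.2 (a). By (2.1.1),
$S_w(y^*v_\la)=v_{w\la}\cdot x=0$ for all $\la$. Hence $y=0$, and (i) holds.
Now (ii) follows from (i) and (2.3.1).
\end{proof}

\section{Monomial bases}

\para{3.1.}
Let $\Omega$ be an orientation of the forest on $I$ whose edges are the joined
pairs. Number $I=\{1,\dots,n\}$ so that $j<i$ whenever $i\to j$, and put
\[
 C_\Omega=s_1s_2\cdots s_n,\qquad
 F(\ga)=f_n^{(d_n)}\cdots f_1^{(d_1)}\quad\text{for }\ga=\sum_id_i\al_i\in Q_+.
\]
Another such numbering only exchanges commuting factors, so $C_\Omega$ and $F(\ga)$
are determined by $\Omega$. Any set of sinks can be numbered first. If $i$ is a
sink, let $s_i\Omega$ be obtained by reversing the arrows at $i$. This moves $i$
from the first place to the last, so that
\begin{equation*}\tag{3.1.1}
 s_iC_\Omega s_i=C_{s_i\Omega}.
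\end{equation*}
The sequence $\Bh$ is \emph{adapted} to $\Omega$ if, for every $k$, the vertex
$i_k$ is a sink of $\Omega_k=s_{i_{k-1}}\cdots s_{i_1}\Omega$.

Adapted sequences exist in every type. If $X$ is irreducible, write
$I=I_0\sqcup I_1$ with no edge inside $I_0$ or $I_1$. List the elements of
$I_0,I_1,I_0,\dots$ in turn, the number of groups being the Coxeter number. This is
a reduced sequence for $w_0$ \cite[Ch.~V, \S6, Ex.~2]{B}. It is adapted to the
orientation with sinks $I_0$, since each group reverses all the arrows. The
sequences of \cite[4.3]{SZ} are of this form. For reducible $X$, concatenate the
sequences of the components.

From now on $\Bh$ is any reduced sequence for $w_0$ adapted to $\Omega$.

\begin{lem}  % 3.2
Let $B=[k,l]$ be a block and $\Bc\in\NN^N$. Then
\[
 F(\wt\Bc_B)\equiv L(\Bc_B)\pmod{\SJ_k}.
\]
\end{lem}

\begin{proof}
Keep the notation of 2.2, and put $\ga=\wt\Bc_B=\sum_id_i\al_i$. Suppose that
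$\Be_{<k}=0$ and $\wt\Be=\ga$. Then
$\sum_{u\ge k}e_u\,w^{-1}\be_u=\sum_{u\in B}c_u\al_{i_u}$, and (2.2.1) forces
$\Be=\Bc_B$. Hence
\begin{equation*}\tag{3.2.1}
 F(\ga)\equiv zL(\Bc_B)\pmod{\SJ_k}\qquad\text{for some }z\in\QQ(q).
\end{equation*}
To find $z$, put
\[
 \la=\sum_{u\in B}c_u\varpi_{i_u},\qquad \mu=w\la,\qquad
 s_B=s_{i_k}\cdots s_{i_l}.
\]
Then $ws_B\la=\mu-\ga$. By (2.1.1) and (2.1.2),
\begin{equation*}\tag{3.2.2}
 v_\mu\cdot L(\Bc_B)=S_w\Bigl(v_\la\cdot\prod_{u\in B}f_{i_u}^{(c_u)}\Bigr)
 =S_wS_{s_B}v_\la=v_{\mu-\ga}.
\end{equation*}

Next, $w^{-1}C_\Omega w=C_{\Omega_k}$ by (3.1.1). No two vertices of $I_B$ are
joined, so all of them are already sinks of $\Omega_k$. Thus $C_{\Omega_k}=s_BC'$,
where $C'$ is a product of the $s_i$ with $i\notin I_B$. Since $C'$ fixes $\la$,
\[
 s_1\cdots s_n\mu=ws_B\la=\mu-\sum_id_i\al_i .
\]
On the left side, the reflection $s_i$ subtracts
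$\langle s_{i+1}\cdots s_n\mu,\al_i^\vee\rangle\,\al_i$. Comparing coefficients, we
find $\langle s_{i+1}\cdots s_n\mu,\al_i^\vee\rangle=d_i\ge0$. So (2.1.2) applies
successively for $i=n,\dots,1$, and gives
\begin{equation*}\tag{3.2.3}
 v_\mu\cdot F(\ga)=v_\mu\cdot f_n^{(d_n)}\cdots f_1^{(d_1)}=v_{\mu-\ga}.
\end{equation*}
By Proposition 2.3 (i), $v_\mu\cdot\SJ_k=0$. Hence (3.2.1)--(3.2.3) give $z=1$.
\end{proof}

\para{3.3.}
Divide $[1,N]$ into consecutive blocks $B_1,\dots,B_t$, in increasing order, and
define
\begin{equation*}\tag{3.3.1}
 m(\Bc)=F(\wt\Bc_{B_1})\cdots F(\wt\Bc_{B_t}).
\end{equation*}
For one-point blocks this is $F(c_1\be_1)\cdots F(c_N\be_N)$, which is the monomial
of \cite[7.8]{L1} in symmetric type and of \cite[4.19]{SZ} in non-symmetric type.

\begin{thm}  % 3.4
For every division into blocks, the elements $m(\Bc)$ form a monomial basis of
$\Um$.
\end{thm}

\begin{proof}
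By 1.2 (b), it suffices to prove (1.3.2) with coefficients in $\QQ(q)$. Starting
from $m(0)=1=L(0)$, we add the blocks from right to left. So let $B=[k,l]$ be one
of them, and assume (1.3.2) for $\Bc_{>l}$. Since $\SJ_k$ is a right ideal,
Lemma 3.2 gives, modulo $\SJ_k$,
\[
 m(\Bc_{\ge k})=F(\wt\Bc_B)\,m(\Bc_{>l})
 \equiv L(\Bc_{\ge k})+\sum_{\Be>\Bc_{>l}}H_{\Be,\Bc_{>l}}L(\Bc_B)L(\Be).
\]
If $\Be_{<k}\ne0$, then $L(\Bc_B)L(\Be)\in\SJ_k$ by Proposition 2.3 (ii). If
$\Be_{<k}=0$, then $L(\Bc_B)L(\Be)$ is a multiple of $L(\Bc_B+\Be)$, because the
root vectors of $B$ commute; and $\Bc_B+\Be>\Bc_B+\Bc_{>l}=\Bc_{\ge k}$. Finally,
the PBW elements spanning $\SJ_k$ all have index greater than $\Bc_{\ge k}$. This
proves (1.3.2) for $\Bc_{\ge k}$.
\end{proof}

\section{Inner products of monomials}

\para{4.1.}
For a word $\nu=(\nu_1,\dots,\nu_t)$ in $I$, put $f_\nu=f_{\nu_1}\cdots f_{\nu_t}$.
A monomial $M$ can be written as $f_\nu/g(M)$, where $g(M)$ is the product of the
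$[d]_i^!$ over its factors $f_i^{(d)}$. Let $\nu,\nu'$ be words of the same weight
$\ga=\sum_ia_i\al_i$. Let $\Xi(\nu,\nu')$ be the set of permutations $\xi$ of
$[1,t]$ such that $\nu'_{\xi(k)}=\nu_k$ for all $k$, and put
\[
 A(\xi)=\sum_{k<l,\ \xi(k)>\xi(l)}(\al_{\nu_k},\al_{\nu_l}),\qquad
 \delta_\ga=\prod_i(1-q_i^2)^{a_i}.
\]
The next formula is that of \cite[Thm.~5.20, Remark 5.21]{SZ}; for earlier closed
formulas see \cite{R2} and \cite{A}.

\begin{prop}  % 4.2
For monomials $M=f_\nu/g(M)$ and $M'=f_{\nu'}/g(M')$ of weight $\ga$,
\begin{equation*}\tag{4.2.1}
 (M,M')=\frac1{\delta_\ga\,g(M)\,g(M')}\sum_{\xi\in\Xi(\nu,\nu')}q^{-A(\xi)}.
\end{equation*}
\end{prop}

\begin{proof}
It suffices to compute $(f_\nu,f_{\nu'})$, which we do by induction on the length
$t$, the case $t=0$ being clear. Write $f_{\nu'}=f_jy$ with $j=\nu'_1$. Expanding
$r(f_\nu)=\prod_k(f_{\nu_k}\otimes1+1\otimes f_{\nu_k})$ in (1.1.1), we get
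\[
 (f_\nu,f_jy)=\frac1{1-q_j^2}\sum_{k:\,\nu_k=j}
 q^{-(\al_{\nu_1}+\dots+\al_{\nu_{k-1}},\,\al_j)}
 (f_{\nu_1}\cdots f_{\nu_{k-1}}f_{\nu_{k+1}}\cdots f_{\nu_t},\,y).
\]
The term $k$ accounts for the $\xi$ with $\xi(k)=1$, since the inversions of such a
$\xi$ which involve $k$ are $(1,k),\dots,(k-1,k)$.
\end{proof}

Theorem 3.4 and Propositions 1.4 and 4.2 together prove the following result,
which contains \cite[Thm.~6.2]{SZ}.

\begin{thm}  % 4.3
Let $X$ be any Cartan datum of finite type, and $\Bh$ an adapted reduced sequence.
Then the monomials (3.3.1) form a monomial basis, and its Gram matrix $\varLambda$
is given by (4.2.1). The recursions (1.4.1) and (1.4.2), applied to $\varLambda$,
compute the transition matrix $P$ from the PBW basis to the canonical basis.
\end{thm}

\rem{4.4.}
The equality $F(\wt\Bc_B)=b(\Bc_B)$ is a step in the proof of \cite{SZ} (Lemmas
4.13 and 4.20 there). Here it is a consequence. By (4.2.1), the norm of
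$F(\sum d_i\al_i)$ is $\prod_i(f_i^{(d_i)},f_i^{(d_i)})$, which lies in
$1+q\ZZ[[q]]$, as does every $D_\Be$. Apply Theorem 3.4 to a division containing
$B$. It follows that $\sum_{\Be>\Bc_B}H_{\Be,\Bc_B}^2D_\Be\in q\ZZ[[q]]$. The lowest
terms of the non-zero summands are positive and cannot cancel. Hence
$H_{\Be,\Bc_B}\in q\ZZ[q]$, as required by (1.3.1).

\section{Comparison under foldings}

\para{5.1.}
Now let $X$ be symmetric, with $(\al_i,\al_i)=2$, and write $[d]^!$ for $[d]^!_i$.
Let $\si$ be an admissible automorphism, that is, a permutation of $I$ which
preserves the form and has no two joined vertices in one orbit. It acts on $\Um$
by $f_i\mapsto f_{\si(i)}$. Let $J$ be the set of orbits, and put
$\al_j=\sum_{i\in j}\al_i$ for $j\in J$. These vectors are the simple roots of a
Cartan datum $\ul X=(J,(\ ,\ ))$, with $q_j=q^{|j|}$. Objects attached to $\ul X$
are underlined. On $\si$-fixed vectors, the reflection $s_j$ agrees with
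$\prod_{i\in j}s_i$.

Choose an orientation $\ul\Omega$ for $\ul X$, a numbering of $J$ as in 3.1, and an
adapted reduced sequence $\ul\Bh=(j_1,\dots,j_{\ul N})$. Let $\Omega$ be the
pull-back of $\ul\Omega$ to $I$, and number $I$ orbit by orbit in the order of $J$.
Let $\Bh$ be obtained from $\ul\Bh$ by replacing each $j_k$ by the list of its
elements, and let $B_k$ be the interval of positions occupied by this list. This
includes the setting of \cite[4.3]{SZ}.

\para{5.2.}
The roots $\be_u$ with $u\in B_k$ are the images of the $\al_i$, $i\in j_k$, under
an element of $W$ which commutes with $\si$ and restricts to
$s_{j_1}\cdots s_{j_{k-1}}$. So they form a $\si$-orbit, and
\begin{equation*}\tag{5.2.1}
 \sum_{u\in B_k}\be_u=\ul\be_k.
\end{equation*}
Roots in one orbit have the same sign. Hence all $\be_u$ are positive, and $\Bh$ is
reduced. Its product makes every $\al_j$ negative, hence also every $\al_i$, and so
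equals $w_0$. If $j$ is a sink of $\ul\Omega$, then its elements are sinks of
$\Omega$, and reflecting at all of them gives the pull-back of $s_j\ul\Omega$. By
induction, $\Bh$ is adapted to $\Omega$.

Let $\si$ act on $[1,N]$ by $\be_{\si(u)}=\si(\be_u)$, and on $\NN^N$ by permuting
the coordinates accordingly. The fixed elements $\Bc$ correspond bijectively to the
$\ul\Bc\in\NN^{\ul N}$, by $c_u=\ul c_k$ for $u\in B_k$. We write
$\widetilde m(\Bc)\in\Um$ for the monomial (3.3.1) formed with the blocks
$B_1,\dots,B_{\ul N}$; this is the modified monomial of \cite[4.22]{SZ}. We write
$m(\ul\Bc)\in\uU$ for the monomial formed with one-point blocks.

\begin{prop}  % 5.3
The $\widetilde m(\Bc)$ and the $m(\ul\Bc)$ are monomial bases of $\Um$ and $\uU$,
and $\si(\widetilde m(\Bc))=\widetilde m(\si\Bc)$. If $\Bc$ corresponds to
$\ul\Bc$, then $\widetilde m(\Bc)$ is obtained from the expression for $m(\ul\Bc)$
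by replacing each factor $f_j^{(d)}$ by $\prod_{i\in j}f_i^{(d)}$. This is a
bijection from the second basis onto the $\si$-fixed part of the first.
\end{prop}

\begin{proof}
The first assertion is Theorem 3.4. The generators in one orbit commute and are
numbered consecutively. Hence $\si(F(\ga))=F(\si\ga)$, and for $\si$-fixed $\ga$ the
replacement turns $\ul F(\ga)$ into $F(\ga)$. It remains to note that
$\si(\wt\Bc_{B_k})=\wt(\si\Bc)_{B_k}$, and that $\wt\Bc_{B_k}=\ul c_k\ul\be_k$ by
(5.2.1) when $\Bc$ corresponds to $\ul\Bc$.
\end{proof}

\para{5.4.}
Let $\ul\Bc,\ul\Bc'$ have the same weight $\ga=\sum_ja_j\al_j$, and let $\Bc,\Bc'$
correspond to them. Write $m(\ul\Bc)=f_{\ul\nu}/\ul g$ as in 4.1, and let $\nu$ be
obtained from $\ul\nu$ by replacing each letter by the list of its elements. Then
$\widetilde m(\Bc)=f_\nu/g$ by Proposition 5.3. The scalars which occur in (4.2.1)
are
\begin{align*}
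 g&=\prod([d]^!)^{|j|}, & \delta_\ga&=\prod_j(1-q^2)^{|j|a_j},\\
 \ul g&=\prod[d]_j^!, & \ul\delta_\ga&=\prod_j(1-q^{2|j|})^{a_j},
\end{align*}
where the products on the left run over the factors $f_j^{(d)}$ of $m(\ul\Bc)$.
Define $\ul\nu',\nu',\ul g',g'$ in the same way from $\ul\Bc'$.

Label the positions of $\nu$ by the pairs $(k,i)$ with $i\in\ul\nu_k$, and likewise
for $\nu'$. An element $\xi\in\Xi(\nu,\nu')$ has the form
$(k,i)\mapsto(\xi_i(k),i)$. It is thus the same as a family of bijections
\[
 \xi_i:\{k\mid i\in\ul\nu_k\}\longrightarrow\{k\mid i\in\ul\nu'_k\}\qquad(i\in I).
\]
Let $\si$ act on $\Xi(\nu,\nu')$ by $(\si\xi)_{\si(i)}=\xi_i$. For
$\ul\xi\in\Xi(\ul\nu,\ul\nu')$, define $\varphi(\ul\xi)\in\Xi(\nu,\nu')$ by
$(k,i)\mapsto(\ul\xi(k),i)$. This is the injection of \cite[6.5]{SZ}, and the
following theorem contains \cite[Thm.~6.7]{SZ}.

\begin{thm}  % 5.5
The function $A$ on $\Xi(\nu,\nu')$ is $\si$-invariant. The map $\varphi$ is a
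bijection onto the fixed point set $\Xi(\nu,\nu')^\si$, and
$A(\varphi(\ul\xi))=A(\ul\xi)$. We have
\begin{align*}
 (\widetilde m(\Bc),\widetilde m(\Bc'))
   &=\frac1{\delta_\ga\,g\,g'}\sum_{\xi\in\Xi(\nu,\nu')}q^{-A(\xi)},\\
 (m(\ul\Bc),m(\ul\Bc'))
   &=\frac1{\ul\delta_\ga\,\ul g\,\ul g'}\sum_{\xi\in\Xi(\nu,\nu')^\si}q^{-A(\xi)}.
\end{align*}
Consequently $\ul\varLambda$, and with it the matrix $\ul P$ over $\BA$, is computed
from the $\si$-fixed monomials $\widetilde m(\Bc)$ of $\Um$.
\end{thm}

\begin{proof}
Consider two distinct positions $(k,i)$ and $(l,i')$. If $k=l$ or
$\xi_i(k)=\xi_{i'}(l)$, then $i$ and $i'$ are distinct elements of one orbit, and
$(\al_i,\al_{i'})=0$. Therefore
\begin{equation*}\tag{5.5.1}
 A(\xi)=\sum_{k<l}\
 \sum_{\substack{i\in\ul\nu_k,\ i'\in\ul\nu_l\\ \xi_i(k)>\xi_{i'}(l)}}
 (\al_i,\al_{i'}),
\end{equation*}
and this expression is $\si$-invariant. The element $\xi$ is fixed if and only if
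$\xi_i$ depends only on the orbit of $i$, which means that $\xi=\varphi(\ul\xi)$
for some $\ul\xi$. In that case the inner sum in (5.5.1) is
$(\al_{\ul\nu_k},\al_{\ul\nu_l})$ if $\ul\xi(k)>\ul\xi(l)$, and is empty otherwise.
So $A(\xi)=A(\ul\xi)$. The two formulas are now (4.2.1) for $X$ and for $\ul X$,
and the last assertion follows from Theorem 4.3.
\end{proof}

Summing over the $\si$-orbits in $\Xi(\nu,\nu')$ gives the congruence expected in
\cite[Remarks 6.9 (i)]{SZ}.

\begin{cor}  % 5.6
If the order of $\si$ is a power of a prime $p$, then
\[
 \sum_{\xi\in\Xi(\nu,\nu')}q^{-A(\xi)}\equiv
 \sum_{\ul\xi\in\Xi(\ul\nu,\ul\nu')}q^{-A(\ul\xi)}\pmod{p\BA}.
\]
\end{cor}

\section{Examples}

\para{6.1.}
Take type $B_2$, with $(\al_1,\al_1)=4$, $(\al_2,\al_2)=2$, $(\al_1,\al_2)=-2$ and
$\Bh=(1,2,1,2)$. The roots $\be_k$ are $\al_1$, $\al_1+\al_2$, $\al_1+2\al_2$,
$\al_2$. For $B=\{3\}$ and $c_3=c$, the proof of Lemma 3.2 uses $\la=c\varpi_1$ and
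the chain of extremal weights
\[
 \mu=c(2\varpi_2-\varpi_1)\ \xrightarrow{\ f_2^{(2c)}\ }\ c(\varpi_1-2\varpi_2)
 \ \xrightarrow{\ f_1^{(c)}\ }\ -c\varpi_1=\mu-c\be_3 .
\]

In weight $\ga=\al_1+2\al_2$ the indices are $(0,0,1,0)<(0,1,0,1)<(1,0,0,2)$, and
the monomials are $f_2^{(2)}f_1$, $f_2f_1f_2$, $f_1f_2^{(2)}$. With $z=1+q^2$,
formulas (4.2.1) and (1.4.1) give
\[
 \varLambda=\frac1{\delta_\ga}
 \begin{pmatrix}1/z&q&q^4/z\\ q&z&q\\ q^4/z&q&1/z\end{pmatrix},\qquad
 H=\begin{pmatrix}1&0&0\\ q&1&0\\ q^4&q+q^3&1\end{pmatrix}.
\]
Thus $P=H$ and $Q=1$ in this weight.

\para{6.2.}
Fold $A_3$ to $B_2$ ($p=2$), or $D_4$ to $G_2$ ($p=3$). Let $\ul1$ be the orbit of
the $p$ outer vertices, let $\ul2$ be the central vertex, and take
$\ul\nu=\ul\nu'=(\ul1,\ul2,\ul1)$. For each $i\in\ul1$, the map $\xi_i$ either
fixes or exchanges the two occurrences of $i$. An exchange contributes $2-1-1=0$ to
$A(\xi)$. So the two sums in Theorem 5.5 are $2^p$ and $2$, in agreement with
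\cite[\S7]{SZ} and with Corollary 5.6.

\end{document}
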